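\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\runin}[1]{\smallskip\noindent\textbf{#1}\quad}

\title{The Sample Complexity of List-Replicable Medians via Sparse Couplings and Chain Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider estimating the median of an unknown distribution on $N$ ordered points, under the requirement that independent repetitions of the experiment almost always return one of only $L$ answers. Lists of size two are achievable, but it has not been known how many samples a short list costs. We show that each additional entry in the list is worth exactly one logarithm. For every fixed $L\ge2$, the optimal number of samples is $(\log^{(L-2)}N)^{\Theta(1)}$, where $\log^{(t)}$ is the $t$-fold iterated logarithm. The same holds for proper learning of thresholds. As a consequence, once the sample size $m$ is at least exponential in $\log^*N$, the number of shared random bits needed for a replicable median is $\log_2\max\{1,\log^*N-\log^*m\}\pm O(1)$. The upper bound comes from an efficient deterministic algorithm built from quantile couplings. The lower bound converts an algorithm into a chain map, and trades one dimension of this map for one logarithm of the domain size.
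\end{abstract}

\section{Introduction}

Consider a distribution $P$ on $[N]:=\{0,\ldots,N-1\}$, $N\ge 2$, from which we observe $m$ independent samples. For $0<\alpha<1/2$, a point $c\in[N]$ is an \emph{$\alpha$-median} if $P(X\le c)$ and $P(X\ge c)$ are both at least $1/2-\alpha$. The empirical median finds such a point with a number of samples that does not depend on $N$. However, two laboratories that run this procedure on separate data will usually report different numbers.

Without shared randomness, they cannot be guaranteed to agree, since the answer has to change somewhere as $P$ moves from one point mass to another. The next best guarantee is \emph{list replicability} \cite{CMY,DPVV}. An algorithm is \emph{$L$-list replicable} with failure probability $\delta$ if, for every $P$, there is a set of at most $L$ $\alpha$-medians of $P$ that contains the output with probability at least $1-\delta$. We write $m^*(N,L)$ for the smallest sample size of such an algorithm, suppressing $\alpha$ and $\delta$.

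For example, we may average the quantiles of $P$ between $1/2-\alpha$ and $1/2+\alpha$, estimate this average within $1/2$, and round it. This gives a list of size two, and uses $O(N^2)$ samples. In contrast, laboratories that share a long random string can agree on a single answer using a number of samples that is polynomial in $\log^*N$ \cite{ILPS,BGH}. Is a constant list size compatible with such a small sample? If not, how does the cost fall as the list grows?

We answer both questions. For fixed $L\ge2$, $\alpha$ and $0<\delta\le1/(2L+1)$, as $N\to\infty$,
\begin{equation}\label{eq:main}
\big(\log^{(L-2)}N\big)^{\frac{2}{L-1}-o(1)}\;\le\; m^*(N,L)\;\le\; O\Big(\big(\log^{(L-2)}N\big)^2\Big).
\end{equation}
Thus lists of sizes $2,3,4,\ldots$ cost polynomially many samples in $N,\ \log N,\ \log\log N,\ldots$, respectively. Our results are the following:
\begin{itemize}
\item We prove the lower bound in \eqref{eq:main}. It applies even to algorithms that only return some point between the extremes of the support, and only repeat that point with probability $2/(2L+1)$.
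\item We give a deterministic polynomial-time algorithm attaining the upper bound. For $L=2$, the two bounds match up to a constant factor, so $m^*(N,2)=\Theta(N^2)$.
\item We determine, up to an additive constant, how many shared random bits a replicable median needs at any sample size $m\ge A^{\log^*N}$, where $A$ is a constant.
\item We show that \eqref{eq:main} also holds for proper learning of thresholds, and that improper learners can save at most one further logarithm.
\end{itemize}

\subsection{Previous Works}

Global stability, which asks that some good output appear with noticeable probability, was introduced in \cite{BLM}. Replicability with shared randomness was introduced in \cite{GKM,ILPS}. Chase, Moran and Yehudayoff \cite{CMY} related global stability to list replicability. They showed that thresholds on any finite domain can be learned with lists of size two, while no finite list suffices on an infinite domain. Hopkins and Moran \cite{HM} showed that, when samples are free, the optimal number of shared bits is within one of the logarithm of the inverse global stability. They point to simultaneous efficiency in samples and randomness as an open direction.

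The joint study of list size, shared bits and sample size was initiated by Dixon, Pavan, Vander Woude and Vinodchandran \cite{DPVV}. For estimating the biases of $d$ coins, the trade-off between list size and sample size was recently determined in \cite{CBPV}. To our knowledge, it has remained open for medians and thresholds. The available lower bounds come from differential privacy \cite{BNSV,ALMM} or from Ramsey's theorem \cite{BGHH}. They grow at most polynomially in $\log^*N$, and do not separate one constant list size from another.

We build on several known ideas. Passing from a domain to the levels of a tree over it is the basis of the private algorithms in \cite{BNS,BNSV} and the replicable median in \cite{ILPS}. Nested intervals of this kind also underlie the lower bound in \cite{BNSV}. Coloring each distribution by a likely output is from \cite{CMY}. The quantile coupling of two distributions with $a$ and $b$ atoms has at most $a+b-1$ atoms. This classical count is used to bound conditional entropy in \cite{LCA}, and an additive gluing of lists appears in \cite{BHHLT}. Our contribution is a pair of recursions, one for each bound, in which a level changes the list size by exactly one.

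\section{The Trade-off Between List Size and Sample Size}

Logarithms are to base $2$. Let $\log^{(0)}x:=x$ and $\log^{(t+1)}x:=\max\{1,\log\log^{(t)}x\}$, and let $\log^*x$ be the least $t$ with $\log^{(t)}x=1$. Total variation distance is denoted by $\TV$.

Call a possibly randomized algorithm \emph{$L$-stable} if, for every $P$, some point of $[\min\supp P,\max\supp P]$ is returned with probability at least $2/(2L+1)$. Every $L$-list replicable algorithm with $\delta\le1/(2L+1)$ is $L$-stable.

\begin{theorem}\label{thm:lower}
Let $L\ge2$. Suppose that an $L$-stable algorithm on $[N]$ uses $m\ge1$ samples, and let $C:=\lceil20L^3\sqrt m\rceil^{L-1}$. Then
\[
\log^{(L-2)}N\le4L(C+1)\log(C+2).
\]
If $L=2$, then $N\le C+1$.
\end{theorem}

\begin{theorem}\label{thm:upper}
For every $L\ge2$, there is a deterministic $L$-list replicable algorithm with failure probability $\delta$ that uses
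\[
m=\Big\lceil 100^L L^2\alpha^{-2}\big(\log^{(L-2)}N\big)^2\ln(2/\delta)\Big\rceil
\]
samples. For fixed rational $\alpha$, it runs in time polynomial in $m$ and $\log N$.
\end{theorem}

Together these give \eqref{eq:main}. They are established in Sections~\ref{sec:lower} and~\ref{sec:upper}. We first state two consequences, whose proofs are in Appendix~\ref{app:cor}.

Let $b^*(N,m)$ be the least $b$ for which an algorithm with $m$ samples and $b$ shared uniform bits has the following two properties for every $P$. It returns a $(1/4)$-median with probability at least $3/4$. Two runs with independent samples and the same shared bits agree with probability at least $3/4$. Private randomness is not counted.

\begin{corollary}\label{cor:seed}
There is an absolute constant $A$ such that, whenever $m\ge A^{\log^*N}$,
\[
\big|\,b^*(N,m)-\log\max\{1,\log^*N-\log^*m\}\,\big|\le A.
\]
\end{corollary}

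In particular, a constant number of shared bits suffices when samples are free, but no constant suffices when $m$ is bounded by a fixed tower of exponentials in $\log^*N$. The optimal amount of randomness identified in \cite{HM} therefore cannot in general be attained at a nearly optimal sample size.

For $t\in\{0,\ldots,N\}$, the \emph{threshold} $h_t$ labels $v\in[N]$ by $+$ if $v<t$, and by $-$ otherwise. A distribution of labeled examples is \emph{realizable} if some threshold has zero error on it. A learner is $L$-list replicable if, for every realizable distribution, its output lies with probability at least $1-\delta$ in a set of at most $L$ hypotheses, each with error at most $\varepsilon$. It is \emph{proper} if it only returns thresholds.

\begin{corollary}\label{cor:thr}
Fix $L\ge2$, $0<\varepsilon<1/2$ and $0<\delta\le1/(2L+1)$. The optimal sample size of a proper $L$-list replicable learner for thresholds on $[N]$ satisfies \eqref{eq:main}. Every $L$-list replicable learner, proper or not, needs $(\log^{(L-1)}N)^{\Omega(1)}$ samples.
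\end{corollary}

\section{Lower Bound via Chain Maps}\label{sec:lower}

\subsection{From Algorithms to Chain Maps}

A \emph{chain} is a formal sum of finite sets with coefficients modulo $2$. The empty set $\varnothing$ is allowed as a summand, and is different from the zero chain. The boundary is the linear map given by $\partial\sigma:=\sum_{v\in\sigma}(\sigma\setminus\{v\})$. A map $g$ between vertex sets induces a linear map $g_\#$, where $g_\#\sigma:=g(\sigma)$ if $g$ is injective on $\sigma$, and $g_\#\sigma:=0$ otherwise. We have $g_\#\partial=\partial g_\#$.

An \emph{$(N,L,C)$-system} is a linear map $T$, defined on chains of subsets of $[N]$ with at most $L+1$ elements, such that
\begin{enumerate}
\item $T\partial=\partial T$ and $T(\varnothing)=\varnothing$;
\item for $\sigma\ne\varnothing$, the chain $T(\sigma)$ is a sum of at most $C$ sets of size $|\sigma|$, all contained in $[\min\sigma,\max\sigma]$;
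\item $T(\sigma)=0$ whenever $|\sigma|=L+1$.
\end{enumerate}
The first two conditions imply $T(\{i\})=\{i\}$.

\begin{proposition}\label{prop:system}
Under the assumptions of Theorem~\ref{thm:lower}, an $(N,L,C)$-system exists.
\end{proposition}

To obtain $T(\sigma)$, we triangulate the distributions supported on $\sigma$, and replace each vertex by a likely output of the algorithm. The third condition holds because $L+1$ nearby distributions cannot have distinct likely outputs. The details are in Appendix~\ref{app:lower}.

\subsection{Removing One Dimension}

The next proposition is the main step of the lower bound.

\begin{proposition}\label{prop:reduce}
An $(N,2,C)$-system satisfies $N\le C+1$. For $L\ge3$ and $n\ge2$, let $B:=LCn^{L-2}+1$. If an $(N,L,C)$-system exists and $N>(2B)^{n-1}$, then an $(n,L-1,C)$-system exists.
\end{proposition}

\begin{proof}
Let $L=2$. The chain $T(\{i,i+1\})$ has a nonzero boundary and lies in $[i,i+1]$, so it equals $\{i,i+1\}$. Apply $T$ to the identity
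\[
\{0,N-1\}+\sum_{i=0}^{N-2}\{i,i+1\}=\partial\sum_{i=1}^{N-2}\{0,i,i+1\}.
\]
The right side becomes zero. Hence $T(\{0,N-1\})$ has $N-1$ summands, and $N-1\le C$.

Now let $L\ge3$ and $e:=N-1$. We choose nested intervals $I_1\supset\cdots\supset I_n$ of integers, with $I_1:=[0,e-1]$ and $|I_k|\ge(2B)^{n-k}$. Write $a_k:=\min I_k$, and $a(\sigma):=\{a_k:k\in\sigma\}$. Given $I_k$ with $k<n$, mark every point that occurs in
\[
T(a(\sigma)\cup\{e\})\quad\text{for some }\sigma\subseteq\{1,\ldots,k\}\text{ with }k\in\sigma,\ |\sigma|\le L-1.
\]
There are at most $k^{L-2}$ such sets $\sigma$, so at most $B-1$ points are marked. Deleting $a_k$ and the marked points from $I_k$ leaves at most $B$ intervals. Let $I_{k+1}$ be a longest one. Its size is at least $|I_k|/B-1\ge(2B)^{n-k-1}$, as required. We obtain $0=a_1<\cdots<a_n<e$.

Define a linear map $R$ by
\[
R(\tau):=\begin{cases}\tau\cap[0,a_n],&\text{if exactly one element of $\tau$ exceeds $a_n$},\\ 0,&\text{otherwise}.\end{cases}
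\]
We claim that $R\partial\tau=\partial R\tau$. If exactly one element of $\tau$ exceeds $a_n$, both sides equal $\partial(\tau\cap[0,a_n])$. If exactly two do, then $R\partial\tau$ consists of two copies of $\tau\cap[0,a_n]$, which cancel. In the other cases, every term is zero.

For $v\in[0,a_n]$, let $\pi(v)$ be the largest $k$ with $a_k\le v$. For $\sigma\subseteq\{1,\ldots,n\}$ with $|\sigma|\le L$, set
\[
T'(\sigma):=\pi_\#\,R\,T\big(a(\sigma)\cup\{e\}\big).
\]
We check the three conditions on the ordered set $\{1,\ldots,n\}$. Since $\pi_\#$, $R$ and $T$ commute with $\partial$,
\[
\partial T'(\sigma)=T'(\partial\sigma)+\pi_\#RT(a(\sigma)).
\]
The last term is zero, because $T(a(\sigma))$ lies in $[0,a_n]$. Also $T'(\varnothing)=\pi_\#R(\{e\})=\varnothing$. This gives the first condition. If $|\sigma|=L$, then $T(a(\sigma)\cup\{e\})=0$, which gives the third.

For the second, let $1\le|\sigma|\le L-1$, $i:=\min\sigma$ and $k:=\max\sigma$. Clearly $T'(\sigma)$ is a sum of at most $C$ sets of size $|\sigma|$. Let $v\le a_n$ occur in $T(a(\sigma)\cup\{e\})$. Then $v\ge a_i$, so $\pi(v)\ge i$. If $k<n$, then $v$ was marked, so it lies outside $I_{k+1}\supseteq[a_{k+1},a_n]$. Thus $\pi(v)\le k$, which is also true when $k=n$.
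\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Note that $C\ge4L$. Define
\begin{equation}\label{eq:u}
u_2:=C+1,\qquad u_{j+1}:=(u_j+1)^{Lu_j}.
\end{equation}
We show that every $(N,j,C)$-system with $2\le j\le L$ has $N\le u_j$. The case $j=2$ is in Proposition~\ref{prop:reduce}. To pass from $j$ to $j+1\le L$, apply that proposition with $n=u_j+1$. There is no $(n,j,C)$-system, and $2B\le4LCn^{L-2}\le n^L$. Hence $N\le n^{L(n-1)}=u_{j+1}$.

By Proposition~\ref{prop:system}, we get $N\le u_L$, which settles $L=2$. Moreover,
\begin{equation}\label{eq:ulog}
\log(u_{j+1}^4)=4Lu_j\log(u_j+1)\le u_j^4 .
\end{equation}
For $L\ge3$, this gives $\log^{(L-3)}N\le u_3^4$. One more logarithm gives the stated bound.
\end{proof}

\section{Upper Bound via Sparse Couplings}\label{sec:upper}

\subsection{Selectors}

A \emph{profile} on $[N]$ is a nondecreasing function $x:\mathbb R\to[N]$. In our application, it is a rescaled quantile function. Two profiles $x,\tilde x$ are \emph{$\eta$-close} if
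\[
x(u)\le\tilde x(u+\eta)\quad\text{and}\quad\tilde x(u)\le x(u+\eta)\qquad\text{for all }u.
\]
A number $c$ is \emph{admissible} for $x$ if either $c=x(0)$, or $c\in\mathbb Z+\frac12$ and $x(-1)<c<x(1)$. An \emph{$(L,K)$-selector} assigns to each profile $x$ a distribution $\Phi(x)$ with at most $L$ atoms, all admissible for $x$, such that
\[
\TV(\Phi(x),\Phi(\tilde x))\le K\eta\qquad\text{whenever $x,\tilde x$ are $\eta$-close}.
\]
Let $N':=\lceil\log N\rceil+1$. The following two propositions are proved in Appendix~\ref{app:upper}.

\begin{proposition}\label{prop:base}
There is a $(3,8N')$-selector on $[N]$.
\end{proposition}

\begin{proposition}\label{prop:step}
An $(L-1,K)$-selector on $[N']$ yields an $(L,10K+5)$-selector on $[N]$.
\end{proposition}

In Proposition~\ref{prop:step}, the smaller selector chooses the height of a dyadic interval around $x(0)$. We must then choose its left or right boundary. Making these choices independently would double the number of atoms. We instead find one distribution on the two sides that works for all relevant heights, and join it to the height by the quantile coupling. This splits at most one atom.

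\begin{corollary}\label{cor:phi}
Let $L\ge2$ and $K:=10^L\log^{(L-2)}N$. There is a map $\Phi$ that sends each profile $x$ on $[N]$ to a distribution on at most $L$ integers in $[x(-1),x(1)]$, and satisfies $\TV(\Phi(x),\Phi(\tilde x))\le K\eta$ for $\eta$-close profiles.
\end{corollary}

\begin{proof}
For $L=2$, let $\Phi(x)$ be the law of $\lfloor\bar x+U\rfloor$, where $\bar x:=\frac12\int_{-1}^1x(u)\,du$ and $U$ is uniform on $[0,1)$. The averages of two $\eta$-close profiles differ by at most $(N-1)\eta/2$, which proves the claim.

For $L\ge3$, let $N_0:=N$ and $N_{t+1}:=\lceil\log N_t\rceil+1$. Induction gives $N_t\le6\log^{(t)}N$. By Propositions~\ref{prop:base} and~\ref{prop:step} and induction on $L$, there is an $(L,10^{L-2}N_{L-2}-1)$-selector on $[N]$. Round its atoms up to integers.
\end{proof}

\subsection{The List-Replicable Median Algorithm}

For a distribution function $F$ on $[N]$, let $Q(v):=\min\{i\in[N]:F(i)\ge v\}$, with $Q(v):=N-1$ for $v>1$. The algorithm has three steps:
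\begin{enumerate}
\item (Profile step) Compute $\hat x(u):=\hat Q(1/2+\alpha u)$ from the empirical distribution function $\hat F$.
\item (Selector step) Compute the distribution $\Phi(\hat x)$ of Corollary~\ref{cor:phi}.
\item (Rounding step) Return the smallest atom of $\Phi(\hat x)$ with mass at least $1/L$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $x(u):=Q(1/2+\alpha u)$ be the profile of $P$. Every integer in $[x(-1),x(1)]$ is an $\alpha$-median, so $\supp\Phi(x)$ is a valid list. The profiles $x$ and $\hat x$ are $(\|F-\hat F\|_\infty/\alpha)$-close. The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart} states that $\Pr(\|F-\hat F\|_\infty\ge s)\le2e^{-2ms^2}$. Hence
\begin{equation}\label{eq:dkw}
\Pr\big(\TV(\Phi(x),\Phi(\hat x))\ge\gamma\big)\le2\exp(-2m\alpha^2\gamma^2/K^2).
\end{equation}
For $\gamma=1/L$, this is at most $\delta$. Outside this event, every atom of $\Phi(\hat x)$ with mass at least $1/L$ is an atom of $\Phi(x)$.

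Each of the at most $L$ levels of the construction in Appendix~\ref{app:upper} handles a step function with at most $m+2$ jumps, using rational arithmetic. This gives the running time.
\end{proof}

\section{Conclusion and Limitation}

We determined the sample complexity of list-replicable medians and of proper threshold learning, up to a polynomial, for every fixed list size. Three points remain unresolved.

\runin{The exponent.} The number of logarithms in \eqref{eq:main} is exact. For $L\ge3$, we only locate the exponent between $2/(L-1)$ and $2$.

\runin{Growing lists.} Theorem~\ref{thm:upper} has a factor exponential in $L$. For this reason, the upper bound in Corollary~\ref{cor:seed} does not cover sample sizes polynomial in $\log^*N$. The lower bound holds for every $m$.

\runin{Improper learners.} Corollary~\ref{cor:thr} leaves open whether the number of logarithms for improper threshold learners is $L-2$ or $L-1$.

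\appendices

\section{Missing Proof for the Lower Bound}\label{app:lower}

\begin{proof}[Proof of Proposition~\ref{prop:system}]
Let $r:=\lceil20L^3\sqrt m\rceil$. Consider the simplicial complex of probability vectors $\lambda$ on $[N]$ with at most $L+1$ nonzero entries. We use its $r$-fold edgewise subdivision \cite{EG}, which has the following properties:
\begin{itemize}
\item its vertices are the vectors $\lambda$ for which $r\lambda$ is integral;
\item each face $\sigma$ is divided into $r^{|\sigma|-1}$ simplices of the same dimension, consistently across faces;
\item two vertices of a small simplex have partial sums that differ by at most $1/r$, and hence entries that differ by at most $2/r$.
\end{itemize}
Let $\mathrm{sd}(\sigma)$ be the sum of the small simplices into which $\sigma$ is divided, and let $\mathrm{sd}(\varnothing):=\varnothing$. As for any subdivision, $\mathrm{sd}$ commutes with $\partial$.

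For a nonzero vector $\lambda\ge0$, define $P_\lambda(i):=\lambda_i^2/\|\lambda\|_2^2$. For each vertex $\lambda$, choose $f(\lambda)\in[\min\supp\lambda,\max\supp\lambda]$ that is returned with probability at least $2/(2L+1)$ under $P_\lambda$.

Let $\lambda,\lambda'$ be vertices of one small simplex. They lie in a common face, and $\|\lambda\|_2\ge(L+1)^{-1/2}$. Therefore
\begin{equation}\label{eq:hell}
\big\|\sqrt{P_\lambda}-\sqrt{P_{\lambda'}}\big\|_2\le\frac{2\|\lambda-\lambda'\|_2}{\|\lambda\|_2}\le\frac{4(L+1)}r\le\frac{6L}r.
\end{equation}
Total variation is at most this Hellinger distance, and its square is subadditive over products. Thus
\[
\TV(P_\lambda^{\otimes m},P_{\lambda'}^{\otimes m})\le\frac{6L\sqrt m}{r}\le\frac{3}{10L^2}<\frac1{L(2L+1)}.
\]
Suppose that the $L+1$ vertices of a small simplex had distinct values of $f$. Under the distribution of its first vertex, these outputs would have total probability greater than
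\[
\frac{2(L+1)}{2L+1}-L\cdot\frac1{L(2L+1)}=1,
\]
which is impossible.

Now set $T:=f_\#\circ\mathrm{sd}$. It commutes with $\partial$, and we have just shown that it vanishes on sets of size $L+1$. For $1\le|\sigma|\le L$, the chain $T(\sigma)$ has at most $r^{L-1}=C$ summands, all contained in $[\min\sigma,\max\sigma]$.
\end{proof}

\section{Missing Proofs for the Upper Bound}\label{app:upper}

A dyadic interval of \emph{height} $j\ge0$ is a set $\{i2^j,\ldots,(i+1)2^j-1\}$. Its \emph{boundaries} are $i2^j-\frac12$ and $(i+1)2^j-\frac12$, and its \emph{center} is their midpoint. The center lies in $\mathbb Z+\frac12$ if $j\ge1$, and is the only element of the interval if $j=0$.

Fix a profile $x$. Let $D_j$ be the dyadic interval of height $j$ that contains $x(0)$. For $u\le v$, let $H(u,v)$ be the least height of a dyadic interval containing both $x(u)$ and $x(v)$. Define a profile on $[N']$ by
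\[
y(s):=H\Big(-\frac{2+s}5,\frac{2+s}5\Big)\quad\text{for }s\ge-2,\qquad y(s):=0\quad\text{for }s<-2.
\]
So $y(-1)$, $y(0)$ and $y(1)$ are the values of $H(-t,t)$ at $t=1/5$, $2/5$ and $3/5$.

Let $\tilde x$ be $\eta$-close to $x$, and mark its associated objects with tildes. Both propositions claim a constant of at least $5$, so we may assume $\eta\le1/5$. We use two facts:
\begin{enumerate}
\item[(a)] Since $[x(u),x(v)]\subseteq[\tilde x(u-\eta),\tilde x(v+\eta)]$, we have $H(u,v)\le\tilde H(u-\eta,v+\eta)$, and symmetrically. In particular, $y$ and $\tilde y$ are $5\eta$-close.
\item[(b)] If $j\ge y(-1)$, then $\tilde x(0)\in[x(-1/5),x(1/5)]\subseteq D_j$, so $\tilde D_j=D_j$.
\end{enumerate}
We write $\mathrm{Leb}$ for Lebesgue measure.

\subsection{Proof of Proposition~\ref{prop:base}}

Give each $c\in\frac12\mathbb Z$ the weight
\[
w_c:=\begin{cases}
\mathrm{Leb}\{t\in[3/5,1]:x(-t)<c<x(t)\},&c\notin\mathbb Z,\\
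\mathrm{Leb}\{t\in[0,2/5]:x(-t)=c=x(t)\},&c\in\mathbb Z.
\end{cases}
\]
If $w_c>0$, then $c$ is admissible. The first condition for $x$ at $t$ implies the same condition for $\tilde x$ at $t+\eta$. The second condition for $x$ at $t\ge\eta$ implies the same condition for $\tilde x$ at $t-\eta$. Hence $|w_c-\tilde w_c|\le\eta$.

For an integer $j\ge0$, let $S_j$ consist of the two boundaries and the center of $D_j$. Let $S_{j+1/2}$ consist of the two boundaries of $D_j$. Then
\begin{equation}\label{eq:nest}
S_{j+1/2}\subseteq S_j\cap S_{j+1}.
\end{equation}
We claim that $S_k$ has total weight at least $2/5$ for every $k\in\frac12\mathbb Z\cap[y(-1),y(1)]$. Let $j:=\lfloor k\rfloor$. There are three cases:
\begin{itemize}
\item If $j<y(1)$, then $[x(-3/5),x(3/5)]$ meets $D_j$ without being contained in it. A boundary of $D_j$ has weight $2/5$.
\item If $k=y(1)\ge1$, then the center of $D_k$ separates $x(-3/5)$ from $x(3/5)$, and has weight $2/5$.
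\item If $k=y(1)=0$, then $x$ is constant on $[-3/5,3/5]$, and the center $x(0)$ has weight $2/5$.
\end{itemize}
Let $\nu_k$ be the distribution on $S_k$ proportional to $w$.

Let $\bar y:=\frac12\int_{-1}^1y(s)\,ds$, and let $\mu$ be the law of $\frac12\lfloor2\bar y+U\rfloor$ with $U$ uniform on $[0,1)$. Then $\mu$ is supported on at most two consecutive points of $\frac12\mathbb Z\cap[y(-1),y(1)]$. Set
\[
\Phi(x):=\sum_k\mu(k)\nu_k.
\]
Its atoms are admissible, and by \eqref{eq:nest} there are at most three.

By (a), the averages of $y$ and $\tilde y$ differ by at most $5(N'-1)\eta/2$. Hence $\TV(\mu,\tilde\mu)\le5(N'-1)\eta$. If $k$ is an atom of both $\mu$ and $\tilde\mu$, then $S_k=\tilde S_k$ by (b), and $\TV(\nu_k,\tilde\nu_k)\le3\eta/(2/5)$. Adding these bounds gives $\TV(\Phi(x),\Phi(\tilde x))\le8N'\eta$. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop:step}}

Let $\Psi$ be the given selector, and let $\mu:=\Psi(y)$.

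\runin{Choosing a side.} Define
\begin{align*}
w_-&:=\mathrm{Leb}\big\{t\in[0,\tfrac15]:H(-\tfrac45-t,\,t)\ge H(-\tfrac45+t,\,\tfrac45-t)\big\},\\
w_+&:=\mathrm{Leb}\big\{t\in[0,\tfrac15]:H(-t,\,\tfrac45+t)\ge H(-\tfrac45+t,\,\tfrac45-t)\big\}.
\end{align*}
Each condition remains true as $t$ increases. Dyadic intervals containing $x(0)$ are nested, so
\[
H(-\tfrac45,\tfrac45)=\max\{H(-\tfrac45,0),H(0,\tfrac45)\}.
\]
One condition therefore holds at $t=0$, and $w_-+w_+\ge1/5$. By (a), a condition for $x$ at $t$ implies the same condition for $\tilde x$ at $t+\eta$. Hence $|w_\pm-\tilde w_\pm|\le\eta$, and $\theta:=w_-/(w_-+w_+)$ satisfies $|\theta-\tilde\theta|\le5\eta$.

\runin{Coupling.} Draw $k\sim\mu$ and an independent uniform $U\in[0,1)$. Set $s=-$ if $(k,U)$ is below a cutoff in the lexicographic order, and $s=+$ otherwise. Choose the cutoff so that $\Pr(s=-)=\theta$. This is the quantile coupling. At most one value of $k$ occurs with both signs, so the law $\Gamma$ of $(k,s)$ has at most $L$ atoms.

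Replacing $\mu$ by $\tilde\mu$ while keeping the cutoff changes $\Gamma$ by at most $\TV(\mu,\tilde\mu)$ in total variation. It changes $\Pr(s=-)$ by at most the same amount. Moving the cutoff so that this probability becomes $\tilde\theta$ costs at most $\TV(\mu,\tilde\mu)+|\theta-\tilde\theta|$. Thus, by (a),
\begin{equation}\label{eq:gamma}
\TV(\Gamma,\tilde\Gamma)\le2\,\TV(\mu,\tilde\mu)+5\eta\le(10K+5)\eta.
\end{equation}

\runin{The output.} If $k$ is an integer, output the center of $D_k$. If $k=j+\frac12$, output the left boundary of $D_j$ when $s=-$, and the right boundary when $s=+$. Let $\Phi(x)$ be the law of the output. It has at most $L$ atoms. By (b), the rules for $x$ and $\tilde x$ agree on the common atoms of $\Gamma$ and $\tilde\Gamma$. So \eqref{eq:gamma} also bounds $\TV(\Phi(x),\Phi(\tilde x))$.

It remains to check admissibility. If $k$ is an integer, then $k=y(0)$. The center of $D_k$ equals $x(0)$ if $k=0$, and separates $x(-2/5)$ from $x(2/5)$ otherwise.

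If $k=j+\frac12$, then $y(-1)\le j<y(1)$. Suppose that $s=-$ has positive probability. Then $w_->0$, so its defining condition holds at $t=1/5$. This gives $H(-1,1/5)\ge y(1)>j$. Since $x(1/5)\in D_j$, the point $x(-1)$ lies to the left of $D_j$. The left boundary of $D_j$ is therefore strictly between $x(-1)$ and $x(0)$, and is admissible. The case $s=+$ is symmetric. \hfill$\square$

\section{Missing Proofs of the Corollaries}\label{app:cor}

\subsection{Proof of Corollary~\ref{cor:seed}}

Let $d:=\max\{1,\log^*N-\log^*m\}$.

Suppose that $b$ shared bits suffice, and fix $P$. With probability at least $1/2$, two runs agree on a $(1/4)$-median. Hence there are a value of the shared bits and a $(1/4)$-median that is returned with conditional probability at least $1/2$. Its unconditional probability is at least $2^{-b-1}$, so the algorithm is $L$-stable for $L=2^{b+1}$. Theorem~\ref{thm:lower} gives $\log^{(L-2)}N\le(Lm)^{O(L)}$. Therefore
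\[
\log^*N\le L+\max\{\log^*L,\log^*m\}+O(1).
\]
This shows $d=O(L)$, that is, $b\ge\log d-O(1)$.

For the upper bound, we use a random threshold, as in \cite{ILPS,HM}. Take $L:=d+4$, so that $\log^{(L-2)}N\le\log m$, and let $b:=\lceil\log(8L)\rceil$. Use the shared bits to choose a uniform $\xi\in\{i/(2^bL):1\le i\le2^b\}$. Return the smallest atom of $\Phi(\hat x)$ with mass at least $\xi$, where $\alpha=1/4$.

Let $\gamma:=1/(2^{b+1}L)$. We have $K\le10^L\log m$ and $L\le\log^*N+4$. For a large enough $A$, \eqref{eq:dkw} shows that $\TV(\Phi(x),\Phi(\hat x))<\gamma$ with probability at least $15/16$. On this event, the output is an atom of $\Phi(x)$, and is therefore correct. It is also determined by $\xi$ and $P$, unless $\xi$ is at distance less than $\gamma$ from the mass of an atom of $\Phi(x)$. This excludes at most $L$ values of $\xi$. Two runs thus disagree with probability at most $2/16+L/2^b\le1/4$. \hfill$\square$

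\subsection{Proof of Corollary~\ref{cor:thr}}

\runin{Upper bound.} Map a positive example $v$ to $v+1$, and a negative example $v$ to $v$. Let $F$ and $Q$ be the distribution and quantile functions of the result on $[N+1]$. Let $\beta$ be the probability of a positive label, and let $h_{t^*}$ have zero error. The error of $h_t$ is $\beta-F(t)$ for $t<t^*$, and $F(t-1)-\beta$ for $t>t^*$.

Set $x(u):=Q(\beta+\varepsilon u)$. Then $h_t$ has error at most $\varepsilon$ for all $t\in[x(-1),x(1)]$. The empirical version of this profile is $\eta$-close to $x$, with $\eta=(\|F-\hat F\|_\infty+|\beta-\hat\beta|)/\varepsilon$. The proof of Theorem~\ref{thm:upper} now applies, with Hoeffding's inequality for $\hat\beta$.

\runin{Lower bounds.} We adapt Appendix~\ref{app:lower}, using $r:=\lceil40L^3\sqrt m\rceil$ and $C:=r^{L-1}$. Consider points $p_1<q_1<\cdots<p_n<q_n$ of $[N]$, and the subdivided complex on $\{1,\ldots,n\}$. Split each vertex as $\lambda=\lambda^{\rm lo}+\lambda^{\rm hi}$, where $\lambda^{\rm lo}$ is the lowest half of its mass. Let $E_\lambda$ produce, with probability $1/2$ each, a positive example $p_i$ with $i\sim P_{\lambda^{\rm lo}}$, or a negative example $q_i$ with $i\sim P_{\lambda^{\rm hi}}$. This distribution is realizable.

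Choose a hypothesis $g_\lambda$ with error at most $\varepsilon$ that is returned with probability at least $2/(2L+1)$ under $E_\lambda$. For two vertices of a small simplex, the corresponding halves have partial sums differing by at most $1/r$. Each half has norm at least $\frac12(L+1)^{-1/2}$. So \eqref{eq:hell} holds for $E_\lambda$ with an extra factor $2$, which is absorbed by our choice of $r$. As before, the $L+1$ vertices of a small simplex cannot have distinct hypotheses.

Suppose that the points have the following property:
\begin{equation}\label{eq:const}
\text{each $g_\lambda$ is constant on }\{p_k,q_k:k>\max\supp\lambda\}.
\end{equation}
Let $f(\lambda)$ be the largest $k$ such that $g_\lambda$ is not constant on $\{p_k,q_k,\ldots,p_n,q_n\}$. Since $\varepsilon<1/2$, the hypothesis $g_\lambda$ takes both values on the support of $E_\lambda$. Together with \eqref{eq:const}, this shows that $f(\lambda)$ exists and lies in $[\min\supp\lambda,\max\supp\lambda]$. It depends only on $g_\lambda$. Thus $f_\#\circ\mathrm{sd}$ is an $(n,L,C)$-system, and $n\le u_L$, with $u_L$ as in \eqref{eq:u}.

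For a proper learner, \eqref{eq:const} always holds, because a threshold that is negative at some $q_i$ is negative at all later points. We may take $n=\lfloor N/2\rfloor$, and \eqref{eq:ulog} gives the lower bound in \eqref{eq:main}.

For a general learner, we enforce \eqref{eq:const} greedily. Start with $J=[N]$. At step $k$, remove the two smallest elements of $J$ and call them $p_k,q_k$. This determines $E_\lambda$, and we fix $g_\lambda$, for every vertex with $\max\supp\lambda=k$. For each such vertex in turn, keep a subset of $J$ of at least half the size on which $g_\lambda$ is constant. There are at most $(nr)^{L+1}$ vertices in total, so the process completes if $N\ge2n\cdot2^{(nr)^{L+1}}$.

It cannot complete for $n=u_L+1$. Since $r\le n$, we get $\log N\le(u_L+1)^{2L+3}$. For $L=2$, this reads $\log N\le(C+2)^7$. For $L\ge3$, it gives
\[
\log\log N\le(2L+3)\log(u_L+1)\le u_{L-1}^4,
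\]
and hence $\log^{(L-1)}N\le(C+1)^4$ by \eqref{eq:ulog}. In both cases, $\log^{(L-1)}N$ is bounded by a polynomial in $m$. \hfill$\square$

\end{document}
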